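# Self-Isospectral Periodic Potentials with Broken Supersymmetry: A Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth periodic superpotentials whose two partner potentials are translates of one another. When supersymmetry is broken the answer is governed by lattice geometry. For a shift by a fraction $\alpha$ of the period, a finite set of labels $n$ can be the set of open gaps if and only if the points $(n,\,n\alpha \bmod 1)$ form a concave chain below height $1/2$. Such a chain is realized exactly when the mean of the superpotential exceeds a threshold, and then by exactly one band spectrum. This spectrum solves an obstacle problem in the plane of the crystal momentum, which also decides the infinite chains. Infinitely many open gaps are impossible when $\alpha$ is rational or a quadratic irrational. For almost every $\alpha$ they do occur, with real analytic potentials.

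&nbsp;

The partner Hamiltonians of supersymmetric (SUSY) quantum mechanics share their positive spectrum, although their potentials usually look quite different. Dunne and Feinberg [1] observed that periodic partners can be translated or reflected copies of each other, and called such pairs self-isospectral. They gave sufficient conditions and elliptic examples, with SUSY unbroken. Khare and Sukhatme [2] found that the property fails for Lamé potentials with several gaps. Fernández, Mielnik, Rosas-Ortiz and Samsonov [3] showed that the one-gap potential is also translated by transformations that break SUSY. They expressed the general condition as a functional equation, and proved that three such displacements with sum zero force a Weierstrass potential. A single displacement gives a delay reduction of the dressing chain [4,5], which has elliptic solutions [4]. For a commensurate shift the chain closes, and closed chains of odd length are finite-gap [6]. Half-period shifts produced by higher-order operators are studied in [7].

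In this paper we solve the problem of a single, arbitrary displacement for smooth periodic superpotentials. The works above give examples and criteria. As far as we know, they leave open which gaps can be open, and how many spectra then exist. The main new step is to turn these questions into an obstacle problem for the Laplacian, where the maximum principle answers them.

Let $W$ be real and smooth, with period $\pi$ (not necessarily minimal). Put

$$
A=\frac{d}{dx}+W,\qquad H_-=A^\dagger A,\qquad H_+=AA^\dagger,\qquad V_\pm=W^2\pm W',\qquad \kappa=\frac1\pi\int_0^\pi W\,dx .
$$

SUSY is unbroken precisely when $\kappa=0$ [1]. Our subject is the equation

$$
V_+(x)=V_-(x+a),\qquad a=\pi\alpha . \tag{1}
$$

Two cases are elementary. First, suppose $V_+(x)=V_-(b-x)$. Then $D=W(x)-W(b-x)$ obeys $D'=-[W(x)+W(b-x)]D$ and has zero mean, so $D\equiv0$. Thus reflections arise exactly from superpotentials that are even about some point.

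Second, (1) says that $\Sigma=W(x)+W(x+a)$ obeys $\Sigma'=[W(x+a)-W(x)]\Sigma$. If $\kappa=0$, then $\Sigma$ has a zero and so vanishes identically. Thus with unbroken SUSY, (1) is equivalent to $W(x+a)=-W(x)$.

There remains (1) with broken SUSY. The substitution $W(x)\to-W(-x)$ reverses $\kappa$ and $a$, so from now on $\kappa>0$.

We use the standard description of band spectra [8,9]. Let $\sigma$ be the spectrum of $H_-$, with bottom $E_0$ and gaps $(E_n^-,E_n^+)$. The crystal momentum $k(E)=s+iy$ maps the upper half plane conformally onto a comb. This is the quadrant $s,y>0$ with the slits $\{n+iy:\ 0<y\le h_n\}$ removed. The half line $E<E_0$ goes to the imaginary axis, the bands go to the real axis, and the $n$-th gap goes to the two sides of the $n$-th slit.

The heights $h_n\ge0$ decrease rapidly, that is, faster than every power of $n$. Every such sequence occurs, and it fixes $\sigma$ up to an additive constant. The potentials with a given spectrum form a torus with one dimension for each open gap.

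The positive solution $\exp(-\int^xW)$ shows that $E_0>0$ and $k(0)=i\kappa$. Conversely, a potential with $k(0)=i\kappa$ gives a superpotential $W=-\psi'/\psi$ of mean $\kappa$, where $\psi$ is its Bloch solution at $E=0$ that decays at $+\infty$. Hence each pair $(h,\kappa)$ labels one spectrum and one torus of superpotentials.

To state the results, write $\{\cdot\}$ for the fractional part and put

$$
\tau_n=2\pi\{n\alpha\}.
$$

Call a set $S$ of positive integers a *concave chain* if $\tau_n<\pi$ on $S$, and the polygonal line from $(0,0)$ through the successive points $(n,\tau_n)$, $n\in S$, has positive and strictly decreasing slopes. Say that $S$ *occurs at* $\kappa$ if some solution of (1) with mean $\kappa$ has $S$ as its set of open gaps. The empty set always occurs, with $W\equiv\kappa$.

For a finite concave chain, let $U_{S,\kappa}$ be the least nonnegative function that is continuous on the closed quadrant, superharmonic inside it, and satisfies

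$$
U(iy)\ge\pi(y-\kappa),\qquad U(n+iy)\ge\tau_n y\quad(n\in S),\qquad y\ge0 . \tag{2}
$$

We shall see that it exists, and that it equals $\tau_ny$ on the line $s=n$ exactly for $y$ in a segment $[0,h_n(S,\kappa)]$. Let $\delta_n>0$ be the height of the vertex $(n,\tau_n)$ above the polygonal line of $S\setminus\{n\}$, continued horizontally beyond its last vertex. We prove the following.

**(I)** *If $S$ occurs at $\kappa$, it is a concave chain. The solutions with this $S$ and $\kappa$ all have the same spectrum, and they fill the corresponding torus of dimension $|S|$.*

**(II)** *Every finite nonempty concave chain has a threshold $\kappa_*(S)$, with*

$$
\max_{n\in S}\ n\cot\frac{\tau_n}{2}\ \le\ \kappa_*(S)\ \le\ \max_{n\in S}\ n\cot\frac{\delta_n}{2}, \tag{3}
$$

*such that $S$ occurs at $\kappa$ if and only if $\kappa>\kappa_*(S)$. The slit heights are then $h_n(S,\kappa)$. An infinite concave chain occurs at $\kappa$ if and only if the monotone limits $\lim_{N\to\infty}h_n(S\cap[1,N],\kappa)$, $n\in S$, are positive and decrease rapidly. These limits are then its slit heights.*

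**(III)** *A solution of (1) has at most $2+2\kappa/\pi$ open gaps in any range $N\le n<2N$. Moreover:*

*(a) If $\alpha$ is rational with reduced denominator $q$, the largest possible number of open gaps is $\lfloor(q-1)/2\rfloor$. If $\alpha$ is irrational, every finite number is possible.*

*(b) For almost every $\alpha$ there are real analytic solutions with infinitely many open gaps, for a dense set of $\kappa>0$.*

*(c) If $\alpha$ is a quadratic irrational, every solution has finitely many open gaps.*

The proofs rest on one auxiliary function, defined for every pair $(h,\kappa)$. Let $G(E)$ be the Green function of $\mathbb C\setminus\sigma$ with logarithmic pole at $E=0$, and let $\omega$ be the harmonic measure seen from $0$. (For the potential theory used below, see [10].) The function $G$ vanishes on $\sigma$, and it is continuous and bounded outside any neighbourhood of $0$. In the upper half plane it is the imaginary part of

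$$
\theta=t+iG=i\int\log\Big(\frac1E-\frac1\lambda\Big)\,d\omega(\lambda)+i\,\mathrm{const}.
$$

Here $0\le t\le\pi$. On the real axis $t=\pi$ for $E<0$ and $t=\pi\omega([0,E])$ for $E>0$, so $t$ is constant on each gap.

We also regard $\theta$ as a function of $k$, and write $t(s)$ for its values at real $k=s$. Thus $t=t(n)$ on the $n$-th slit. With no open gaps, $\theta$ equals $\theta_0=2\arctan(k/\kappa)$. Conversely we regard $y$ as a function of $E$, extended evenly to the whole plane. It is harmonic and positive off $\sigma$, and zero on $\sigma$. We need six properties.

**1. Concavity.** *The ratio $G/y$ is nonincreasing on $(0,\infty)\setminus\sigma$. In the comb, $\partial_yt=-\partial_sG>0$. The function $t(s)$ is strictly increasing and strictly concave, with $t(0)=0$ and $t(\infty)=\pi$.*

Fix a real $E_1>0$ outside $\sigma$, and let $0<c<G(E_1)/y(E_1)$. Every component of $\{G>cy\}$ contains $0$. Otherwise $G-cy$ would be a bounded positive harmonic function on it with zero boundary values.

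So this set is connected, and it is symmetric about the real axis. It therefore contains a path from $0$ to $E_1$ in the closed upper half plane. The path and its mirror image enclose the remaining points of $(0,E_1)$. The maximum principle gives $G\ge cy$ there, which proves the first claim.

Next put

$$
m_1=i\pi k'(E)=\int\frac{ds(\lambda)}{\lambda-E},\qquad m_2=iE\theta'(E)=\int\frac{\lambda\,d\omega(\lambda)}{\lambda-E},\qquad f=\frac{d\theta}{dk}=\frac{\pi m_2}{E\,m_1}.
$$

The first identity is the Thouless formula. Both $m_j$ have positive imaginary part in the upper half plane. Both have argument $0$ below $E_0$, and argument $\pi/2$ almost everywhere on $\sigma$.

In an open gap each $m_j$ increases through a single zero. For $m_2$ this is the maximum point $p_n$ of $G$, and for $m_1$ it is the maximum point $p_n^*$ of $y$. Since $G/y$ is nonincreasing, $G'(p_n^*)\le0$, and so $p_n\le p_n^*$.

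The bounded harmonic function $\arg f$ thus has boundary value $-\pi$ on $(-\infty,0)$ and on the intervals $(p_n,p_n^*)$, and boundary value $0$ elsewhere. Hence $\operatorname{Im}f<0$, which is the second claim.

By reflection, $f$ is analytic, positive and strictly decreasing on each real interval where its argument is $0$. This includes every component of $\sigma$, with its endpoints. At an edge of an open gap, $f$ is the limit of $G/y$ from within the gap, so $f(E_n^-)\ge f(E_n^+)$. Since $t'(s)=f$ on the bands, the third claim follows.

**2. A superharmonic function.** Define

$$
U(k)=\operatorname{Im}\int_0^k\theta\,dk,\qquad \partial_sU=G,\qquad \partial_yU=t .
$$

On both sides of the $n$-th slit $U=t(n)y$, so $U$ is continuous on the closed quadrant. It vanishes on the real axis, equals $\pi(y-\kappa)_+$ on the imaginary axis, and satisfies $0\le U\le\pi y$. By property 1,

$$
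U(n+iy)=t(n)\,y\quad(y\le h_n),\qquad U(n+iy)>t(n)\,y\quad(y>h_n). \tag{4}
$$

The left side of a slit corresponds to lower energies than the right side. By property 1 again, $\rho_n(y)=G(n-0+iy)-G(n+0+iy)\ge0$.

Thus $U$ is harmonic off the slits and superharmonic in the quadrant. The measure $\nu=-\Delta U$ has density $\rho_n(y)$ on the $n$-th slit. Also $U$ is concave in $s$, so

$$
0\le G\le\pi y/s,\qquad 0\le\rho_n(y)\le\pi y/n . \tag{5}
$$

We write $U_0$ for the harmonic function obtained in this way from $\theta_0$.

**3. Comparison.** *Let $F\ge0$ be continuous on the closed quadrant and superharmonic inside it. If $F\ge U$ on the imaginary axis and on the slits of $U$, then $F\ge U$ everywhere. In particular $U\ge U_0$.*

Indeed, $(U-F)_+$ is subharmonic, zero on the boundary, and $O(|k|)$. It vanishes by the Phragmén–Lindelöf theorem for a quadrant.

**4. Continuity.** *Let $\kappa^j\to\kappa>0$ and $h^j_n\to h_n$ for each $n$, where $h$ and each $h^j$ decrease rapidly. Then $t^j(n)\to t(n)$ for each $n$.*

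By (5) and $0\le t^j\le\pi$, any subsequence of $\theta^j$ has a further subsequence converging locally uniformly on the comb of $h$. Call the limit $\theta^*$. By Schwarz reflection the convergence extends across the open sides of the slits. It also extends across both axes, apart from $i\kappa$ and the positive integers. So $\operatorname{Re}\theta^*$ is constant along the slits and agrees with $t$ on the imaginary axis.

Pass to the $E$-plane of $(h,\kappa)$. By reflection in the gaps, $\operatorname{Im}\theta^*$ extends harmonically to $\mathbb C\setminus(\sigma\cup\{0\})$. The slit tips are removable by (5). At $E=0$ the difference $\theta^*-\theta$ is regular, because its real part is bounded and vanishes on the real axis on both sides.

Further, $\operatorname{Im}\theta^*$ tends to zero on $\sigma$, by (5) and by the reflection at $k=0$. It is bounded at infinity, by (5) where $y\le s$ and by Harnack's inequality in the remaining sector. Hence $\operatorname{Im}\theta^*=G$ and $\theta^*=\theta$. The concave functions $t^j(s)$ therefore converge to $t(s)$ at noninteger $s$, and so at the integers too.

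**5. Large momentum.** *With $M_j=\int\operatorname{Im}(w^{2j})\,d\nu(w)$, the asymptotic expansion*

$$
\theta(k)\sim\pi-2\arctan\frac\kappa k+\frac2\pi\sum_{j\ge1}\frac{M_j}{k^{2j+1}} \tag{6}
$$

*holds as $k\to\infty$ along the positive axis, and uniformly on the circles $|k-m|=\frac12$ with $m$ a large integer.* Here $\theta$ is continued below the real axis by reflection.

By Phragmén–Lindelöf, $U-U_0$ is the Green potential of $\nu$ in the quadrant. Differentiating gives

$$
\theta(k)=\theta_0(k)+\frac{k}{\pi i}\int\Big[\frac1{k^2-w^2}-\frac1{k^2-\bar w^2}\Big]d\nu(w).
$$

Expand the bracket in powers of $1/k$. The remainders are controlled because $\int|w|^{J}\,d\nu/\operatorname{Im}w<\infty$ for every $J$, by (5) and the rapid decrease of $h$.

**6. Displacement.** *Equation (1) holds if and only if $t(n)=\tau_n$ for every open gap.*

This expresses the classical fact that a Darboux transformation shifts the isospectral torus [11], whose phases are measured by harmonic measures [12]. We include a direct proof.

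For $E\notin\sigma$, let $\psi$ and $\tilde\psi$ be the Bloch solutions of $H_-$ that decay at $+\infty$ and $-\infty$. The Wronskians satisfy $[A\psi,A\tilde\psi]=E[\psi,\tilde\psi]$. On the upper halves of the circles $|E|=(N+\frac12)^2$ one has the standard estimates, uniform in $x$,

$$
|k|\sim N,\qquad \psi'/\psi=ik+O(1),\qquad \tilde\psi'/\tilde\psi=-ik+O(1). \tag{7}
$$

Suppose (1) holds. Then $u\mapsto(Au)(x-a)$ acts on the solutions of $H_-u=Eu$. Its matrix is entire in $E$, real for real $E$, has determinant $E$, and commutes with translation by $\pi$. Hence

$$
A\psi(x)=\mu\,\psi(x+a),\qquad A\tilde\psi(x)=\tilde\mu\,\tilde\psi(x+a),\qquad \mu\tilde\mu=E .
$$

The function $\mu$ is analytic off $\sigma$ and real in the gaps. Its only zero is a simple one at $E=0$, where $A\psi=0$ and $A\tilde\psi\neq0$. Inside the bands the two eigenvalues are complex conjugates, so by continuity $|\mu|^2=E$ on all of $\sigma$.

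Consequently $-\log|\mu^2e^{2iak}/E|$ vanishes on $\sigma$ and has the same pole as $G$. By (7) it is uniformly bounded on the circles, so it equals $G$. Comparing phases on $(0,E_0)$ gives

$$
e^{i\theta}=\mu^2e^{2iak}/E . \tag{8}
$$

In the $n$-th gap this says $t(n)\equiv2an$ modulo $2\pi$. Since $0<t(n)<\pi$, we get $t(n)=\tau_n$.

Conversely, suppose $t(n)=\tau_n$ at every open gap. Define $\mu=\sqrt E\,e^{i\theta/2-iak}$ in the upper half plane, and $\tilde\mu=E/\mu$. Then $\mu$ is real on $\mathbb R\setminus\sigma$. It extends analytically to $\mathbb C\setminus\sigma$, with a simple zero at $0$. For fixed $x$ consider

$$
P(E)=\frac{\tilde\mu\,A\psi(x)\,\tilde\psi(x+a)-\mu\,A\tilde\psi(x)\,\psi(x+a)}{E\,[\psi,\tilde\psi]} .
$$

It is independent of normalizations, and regular at $E=0$. Crossing a band interchanges $\psi$ with $\tilde\psi$ and $\mu$ with $\tilde\mu$, which leaves $P$ unchanged.

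Near a band edge $E_*$ the eigenprojections of the monodromy matrix are $O(|E-E_*|^{-1/2})$, and near a closed gap they are bounded. The same then holds for $P$, so $P$ is entire. On the circles, (7) and $|\mu|=|E|^{1/2}e^{ay-G/2}$ give $P=O(1/N)$. Hence $P\equiv0$.

Now take $E<0$, where $\psi$ and $\tilde\psi$ have no nodes. The identity $P=0$ gives $A\psi=r(x)\mu\psi(x+a)$ and $A\tilde\psi=r(x)\tilde\mu\tilde\psi(x+a)$, with a common smooth factor $r$. The Wronskians force $r^2=1$. So $\psi(x+a)$ solves the equation for $H_+$, which is (1).

We can now prove (I). By property 6, the points $(n,\tau_n)$, $n\in S$, lie on the graph of $t(s)$. By property 1 they form a concave chain.

If two solutions have the same $S$ and $\kappa$, then (4) and comparison, applied in both directions, show that they have the same $U$. By (4) they have the same heights. Finally, the condition in property 6 depends only on $(h,\kappa)$, so it holds on the whole torus.

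To prove (II), first let $S$ be a finite concave chain. We look for heights, zero outside $S$, such that

$$
t(n)\ge\tau_n\quad(n\in S),\qquad\text{with equality whenever }h_n>0 . \tag{9}
$$

Since $U_0(n+iy)/y\to\pi$ as $y\to\infty$, we can choose $Y$, locally uniformly in $\kappa$, with $U_0(n+iY)>\tau_nY$ for all $n\in S$. By (4) and $U\ge U_0$, the inequality $h_n\ge Y$ implies $t(n)>\tau_n$.

Map the cube $[0,Y]^S$ to itself by sending each $h_n$ to the point of $[0,Y]$ nearest to $h_n+\tau_n-t(n)$. This map is continuous by property 4, so Brouwer's theorem gives a fixed point. There all $h_n<Y$, and (9) holds.

By (4), the resulting $U$ satisfies (2), and its contact set on the line $s=n$ is exactly $[0,h_n]$. By comparison it lies below every other admissible function. Thus $U=U_{S,\kappa}$, and $h_n(S,\kappa)$ is the unique solution of (9).

Uniqueness, the bound $Y$ and property 4 show that these heights are continuous in $\kappa$. A larger $U$ has smaller contact sets. Hence $h_n(S,\kappa)$ is nondecreasing in $\kappa$, and does not increase when $S$ is enlarged.

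By property 6, $S$ occurs at $\kappa$ exactly when all the $h_n(S,\kappa)$, $n\in S$, are positive. The set of such $\kappa$ is open and closed upwards. It remains to prove the bounds (3), which also show that it is nonempty.

If $h_n>0$, then $\tau_nh_n\ge U_0(n+ih_n)>\theta_0(n)h_n$. Hence

$$
\tau_n>2\arctan(n/\kappa)>\pi-2\kappa/n . \tag{10}
$$

This gives the lower bound in (3).

If instead $h_n=0$, let $L(s)$ be the concave polygonal function of $S\setminus\{n\}$ used to define $\delta_n$. Then $F=L(s)y+U_0$ is superharmonic, and comparison gives $U\le F$. Divide by $y$ at $s=n$ and let $y\to0$:

$$
\tau_n\le t(n)\le L(n)+2\arctan(n/\kappa).
$$

Thus $h_n=0$ forces $\kappa\le n\cot(\delta_n/2)$, which gives the upper bound.

Now let $S$ be infinite, and write $U^N$ and $h^N$ for the solution belonging to $S\cap[1,N]$. Suppose the limits of the $h_n^N$ are positive and decrease rapidly. Then property 4 gives $t(n)=\tau_n$ on $S$ for the limiting heights, and $S$ occurs.

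Conversely, suppose $S$ occurs, with heights $h$ and function $U$. The $U^N$ increase and lie between $U_0$ and $U$. By (5) they are locally uniformly Lipschitz for $s>0$. Their limit is therefore continuous and superharmonic, and it satisfies (2) for all of $S$. By comparison it equals $U$. The contact segments of the $U^N$ then decrease to those of $U$, so $h_n^N\to h_n$. This completes (II).

We turn to (III). The points $(n,\tau_n)$ belong to a lattice whose cell has area $2\pi$. By (10), those of the open gaps with $N\le n<2N$ lie in a rectangle of area $2\kappa$. If there are $v\ge3$ of them, they are the vertices of a convex lattice polygon, whose area is at least $(v-2)\pi$. Hence $v\le2+2\kappa/\pi$.

For (a), the $\tau_n$ increase strictly along $S$ and lie in $(0,\pi)$. With denominator $q$ there are $\lfloor(q-1)/2\rfloor$ available values, and each is taken for arbitrarily large $n$. Choosing the successive labels large enough makes the slopes decrease, and (II) realizes the resulting chain. For irrational $\alpha$ the $\tau_n$ are dense, and the same choice gives chains of any finite length.

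For (b), we use a theorem of Schmidt [13]. Given nested intervals modulo $1$ with divergent total length, it states that for almost every $\alpha$ the number of $n\le N$ with $n\alpha$ in the $n$-th interval is asymptotic to the sum of the first $N$ lengths. Apply it to $(\frac12-\frac cn,\frac12)$ for each rational $c>0$, and subtract the counts. For almost every $\alpha$, every positive number is then a limit point of $n(\pi-\tau_n)$. Fix such an $\alpha$, and any bounded open interval $I_0\subset(0,\infty)$.

Starting from $S_0=\emptyset$, we construct chains $S_j$, open intervals $I_j$ with $\overline{I_j}\subset I_{j-1}$, and numbers $\eta_n>0$, such that

$$
\eta_n<h_n(S_j,\kappa)<e^{-n}\qquad(n\in S_j,\ \kappa\in I_j). \tag{11}
$$

Take $\kappa'<\kappa''$ in $I_j$, and let $t_\kappa$ denote the function $t$ of $U_{S_j,\kappa}$. By (6), $n(\pi-t_\kappa(n))\to2\kappa$. So there are arbitrarily large $n$ with

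$$
t_{\kappa'}(n)>\tau_n>t_{\kappa''}(n),\qquad \tau_n<\pi .
$$

For large such $n$, the set $S_{j+1}=S_j\cup\{n\}$ is a concave chain, because $\tau_n$ is near $\pi$ and the new slope is small.

By uniqueness in (9), $h_n(S_{j+1},\kappa)=0$ exactly when $t_\kappa(n)\ge\tau_n$, and the other heights are then those of $S_j$. Hence there is a largest $\hat\kappa\in[\kappa',\kappa'')$ at which $h_n=0$. By continuity, just to the right of $\hat\kappa$ the old inequalities (11) persist and $0<h_n<e^{-n}$. Choose $I_{j+1}$ with its closure in that range, and then choose $\eta_n$.

For $\kappa\in\bigcap_jI_j$, the limiting heights of $S=\bigcup_jS_j$ lie in $[\eta_n,e^{-n}]$. So $S$ occurs, by (II). The gap lengths are $O(nh_n)$ [8], and exponentially small gaps imply a real analytic potential [14]. Then $W$ is real analytic too, which proves (b).

For (c), let $\alpha$ and $\alpha-\beta$ be the roots of an integer polynomial $c_2X^2+c_1X+c_0$. Suppose that an infinite $S$ occurs. For $n\in S$ put $u=\lfloor n\alpha\rfloor+\frac12$ and $\xi=u-n\alpha=(\pi-\tau_n)/2\pi$. Then

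$$
c_2\,\xi(\xi+\beta n)=c_2u^2+c_1un+c_0n^2\in\tfrac14\mathbb Z .
$$

By (10) the left side is bounded, so it takes one value for infinitely many $n\in S$. Along these labels $\xi$, and hence $t(n)=\tau_n$, is a convergent power series in $1/n$. That series must be the asymptotic series (6). Therefore, for some constants $C$ and $R$,

$$
|M_j|\le CR^{2j}\qquad\text{for all }j . \tag{12}
$$

We show that the positivity of $\nu$ makes this impossible. First we find the density on a distant slit $m\in S$. For $|w|\le\frac12$ outside the segment $[-ih_m,ih_m]$, put

$$
B(w)=\frac{\theta(m+w)+\theta(m-w)-2t(m)}{w^2\sqrt{1+h_m^2/w^2}} .
$$

This function is even. At $w=iy$ with $0<y<h_m$, its value from either side is $-\rho_m(y)/(y\sqrt{h_m^2-y^2})$. At $0$ and $\pm ih_m$ it grows more slowly than a simple pole. So $B$ is analytic in the disc.

On $|w|=\frac12$, (6) gives $B=-4\kappa m^{-3}(1+o(1))$. By the maximum principle the same holds inside. Hence

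$$
\rho_m(y)=\frac{4\kappa}{m^3}\,(1+o(1))\;y\sqrt{h_m^2-y^2}. \tag{13}
$$

Since $h_n/n\to0$, there are arbitrarily large $m\in S$ with $h_n/n\le h_m/m$ for all $n\ge m$. For such an $m$ take $j=\lfloor m/(2h_m)\rfloor$. On every slit $n\ge m$ we have $0\le\arg w^{2j}\le1$, so these slits contribute nonnegative amounts to $M_j$.

On the slit $m$ itself, $\operatorname{Im}w^{2j}\ge c\,m^{2j}y/h_m$ with an absolute constant $c>0$. By (13), its contribution is at least $c'm^{2j}h_m^3/m^3$. On the earlier slits $|w|\le m-\frac12$ once $m$ is large, and $\nu$ has finite mass. So (12) gives

$$
\frac{h_m^3}{m^3}\le C'\Big(1-\frac1{2m}\Big)^{2j}\le C''e^{-1/(2h_m)},
$$

with constants independent of $m$. For large $m$ we have $h_m\le1/m$, so $h_m^6\le C''e^{-1/(2h_m)}$. This is false as $h_m\to0$, and (c) is proved.

Some small chains illustrate the classification. For $S=\{1\}$ we need $0<\{\alpha\}<\frac12$, and the two bounds in (3) coincide at $\kappa_*=\cot\pi\alpha$. The solutions are the displaced one-gap Lamé potentials of [3].

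The gaps $n$ and $2n$ are never both open when $\kappa>0$. Indeed, $\tau_n<\pi$ implies $\tau_{2n}=2\tau_n$, so the two points are collinear with the origin. This recovers the exclusion of all higher Lamé potentials, whose first two gaps are open.

On the other hand, $\{1,4\}$ is a concave chain exactly when $\frac13<\{\alpha\}<\frac38$. Here $\delta_1=\pi/2$ and $\delta_4=2\pi(3\{\alpha\}-1)$. For every such $\alpha$, rational or not, and every $\kappa>\max(1,\,4\cot3\pi\{\alpha\})$, there is exactly one two-dimensional torus of self-isospectral pairs with just these two gaps open.

Two questions remain. Parts (b) and (c) do not decide the existence of infinite chains for every individual irrational shift. The results also concern first-order supercharges only, and it would be useful to know what replaces concavity for the higher-order displacements of [7].

&nbsp;

[1] G. Dunne and J. Feinberg, Phys. Rev. D **57**, 1271 (1998); hep-th/9706012.

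[2] A. Khare and U. Sukhatme, J. Math. Phys. **40**, 5473 (1999).

[3] D. J. Fernández C., B. Mielnik, O. Rosas-Ortiz and B. F. Samsonov, "The phenomenon of Darboux displacements", quant-ph/0302204; "Nonlocal supersymmetric deformations of periodic potentials", quant-ph/0303051.

[4] B. K. Berntson, "Special solutions of bi-Riccati delay-differential equations", arXiv:1710.06091.

[5] J. Gibbons, A. Stokes and A. P. Veselov, "Delay Painlevé-I equation, associated polynomials and Masur–Veech volumes", arXiv:2401.08343.

[6] A. P. Veselov and A. B. Shabat, Funct. Anal. Appl. **27**, 81 (1993).

[7] F. Correa, V. Jakubský and M. S. Plyushchay, "Finite-gap systems, tri-supersymmetry and self-isospectrality", arXiv:0806.1614.

[8] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26**, 493 (1975).

[9] H. P. McKean and E. Trubowitz, Comm. Pure Appl. Math. **29**, 143 (1976).

[10] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

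[11] H. P. McKean, Rev. Mat. Iberoamericana **2**, 235 (1986).

[12] M. Sodin and P. Yuditskii, Comment. Math. Helv. **70**, 639 (1995).

[13] W. M. Schmidt, Trans. Amer. Math. Soc. **110**, 493 (1964).

[14] E. Trubowitz, Comm. Pure Appl. Math. **30**, 321 (1977).
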